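\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\bU}{\mathbb U}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tK}{\widetilde K}
\newcommand{\TF}{TF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
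\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSpin}{PSpin}

\title[Torsion free endotrivial modules]{Torsion free endotrivial modules for finite groups of Lie type: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short computation of the torsion free rank of the group of endotrivial modules of a finite group of Lie type, for every connected reductive group and every prime. This reproves the main theorem of Carlson, Grodal, Mazza and Nakano, and also corrects it. Their list of exceptions is complete for semisimple groups and in the defining characteristic, but in general it misses one family, which we determine. The classification uses only the standard theory of reductive groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and $k$ a field whose characteristic $\ell$ divides $|G|$. The invertible objects of the stable category of finitely generated $kG$-modules are the \emph{endotrivial} modules: those $M$ for which $M^*\otimes_kM$ is isomorphic to $k$ up to projective summands. Their classes form a finitely generated abelian group $T(G)$, and we write $\TF(G)$ for its quotient by the torsion subgroup. The basic example is the syzygy $\Omega(k)$ of the trivial module. Carlson, Grodal, Mazza and Nakano \cite{CGMN} studied when this example generates $\TF(G)$, for the following class of groups.

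\begin{defn}\label{def:lie}
A \emph{finite group of Lie type} in characteristic $p$ is the fixed point group $G=\G^F$ of a Steinberg endomorphism $F$ of a connected reductive group $\G$ in characteristic $p$. Thus some power of $F$ is a standard Frobenius map.
\end{defn}

Each $F$-orbit of simple factors of $\G$ gives a finite group $\tK_i$ of simply connected type and a homomorphism from $\tK_i$ onto a normal subgroup $K_i$ of $G$; see Section~\ref{sec:prelim}. We call $K_i$ an \emph{$\ell$-factor} if $\ell$ divides $|\tK_i|$. An equation such as $K_i=\SL_2(q)$ means that $\tK_i$ is this group and maps injectively to $G$. A superscript $\varepsilon=1$ or $-1$ distinguishes linear from unitary groups. Here is the main theorem.

\begin{Th}\label{thm:A}
Let $G=\G^F$ be a finite group of Lie type in characteristic $p$, of order divisible by $\ell$. Then $\TF(G)$ is zero, or infinite cyclic and generated by the class of $\Omega(k)$, except in the following cases.
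\begin{enumerate}
\item $\ell\ne p$ and $G\cong H\times R$ with $\ell\nmid|R|$, where either $H=\PGL^\varepsilon_\ell(q)$ and $\ell\mid q-\varepsilon$, or $H={}^3D_4(q)$ and $\ell=3$.
\item $\ell=p$ and $G/Z(G)$ is one of the following: $\PSU_3(p)$ with $p\ge3$ and $3\mid p+1$; $\PSL_3(p)$ or $\PGL_3(p)$; $\PSpin_5(p)$ or $\SO_5(p)$ with $p\ge5$; $G_2(p)$ with $p\ge7$.
\item $\ell\ne p$, the Sylow $\ell$-subgroup of $Z(G)$ is cyclic and nontrivial, and the product $K$ of the $\ell$-factors satisfies one of these conditions:
\begin{enumerate}
\item $\ell$ is odd, $K=\SL_\ell^\varepsilon(q)$ with $\ell\mid q-\varepsilon$, and $C_K(x)$ is cyclic for some $x\in G$ of order $\ell$;
\item $\ell=2$, $K=\SL_2(q)$, $4\mid|Z(G)|$, and $G\setminus KZ(G)$ contains an involution;
\item $\ell=2$, $K=\Sp_4(q)$, $4\nmid|Z(G)|$, and $C_K(x)\cong\SL_2(q^2)$ for some involution $x\in G$;
\item $\ell=2$, $K=K_1K_2$ with $K_i=\SL_2(q_i)$, and exactly one of $C_G(K_1)$ and $C_G(K_2)$ contains an involution outside $Z(G)$.
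\end{enumerate}
\end{enumerate}
In case \textup{(1)}, restriction $\TF(G)\to\TF(H)$ is an isomorphism. The rank is $3$ for $\PGL_\ell^\varepsilon(q)$ with $\ell$ odd, and $2$ otherwise. In case \textup{(2)} the rank is $2$, $3$ or $5$, as tabulated in Theorem~\ref{thm:defining}. In case \textup{(3)} it is $2$.

Case \textup{(3)} does not occur if $\ell\nmid|(Z(\G)^\circ)^F|$, in particular if $\G$ is semisimple. Nor does it occur if $F$ acts semisimply on the $\F_\ell$-vector space $\{c\in Z(\G):c^\ell=1\}$.
\end{Th}

The main theorem of \cite{CGMN} is this statement without case (3). In that form it is false, as Example~\ref{ex:counter} shows. Theorem~\ref{thm:A} proves it for every group for which it is true, and gives the answer for the others. (References to \cite{CGMN} are to its arXiv version.)

As in \cite{CGMN}, the problem is first translated into group theory. Let $\nu(G)$ be the number of connected components of the poset of conjugacy classes of noncyclic elementary abelian $\ell$-subgroups of $G$. Such a subgroup is called \emph{maximal} if it lies in no larger one.

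\begin{thm}[{\cite[Theorem 4]{Alp}, \cite[Theorem 3.1]{CMN}}]\label{thm:dict}
For every finite group $G$, the rank of $\TF(G)$ is $\nu(G)$. The number of conjugacy classes of maximal elementary abelian $\ell$-subgroups of rank $2$ is $\nu(G)$ if $G$ has $\ell$-rank at most $2$, and $\nu(G)-1$ otherwise.
\end{thm}

So Theorem~\ref{thm:A} has the following group theoretic form.

\begin{Th}\label{thm:B}
Let $G$ be a finite group of Lie type. If its $\ell$-rank exceeds $2$, then it has a maximal elementary abelian $\ell$-subgroup of rank $2$ exactly when it is listed in Theorem~\ref{thm:A}. If its $\ell$-rank is $2$, then it has two nonconjugate such subgroups exactly when it is listed there.
\end{Th}

The need for case (3) can be checked by hand.

\begin{ex}\label{ex:counter}
Let $\ell$ divide $q-1$, and let
\[
G=\F_{q^\ell}^\times\cdot\GL_\ell(q)\le\GL_\ell(q^\ell).
\]
Let $\bD=\G_m^\ell$, with $F(d_1,\dots,d_\ell)=(d_\ell^q,d_1^q,\dots,d_{\ell-1}^q)$. Let $\G$ be the central product of $\GL_\ell$ and $\bD$ that identifies the scalars with the diagonal $\G_m\le\bD$. Since $\G_m$ is connected, $\G^F=G$.

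Choose $\gamma\in\F_q^\times$ which is not an $\ell$th power. Let $\theta\in\F_{q^\ell}$ be a root of $X^\ell-\gamma$, and let $g\in\GL_\ell(q)$ be the companion matrix of this polynomial. Then $x=\theta^{-1}g$ has order $\ell$, and $C_G(x)=\F_{q^\ell}^\times\cdot\F_q[g]^\times$ is an abelian group on two generators. Hence $x$ and a scalar of order $\ell$ generate a maximal elementary abelian subgroup of rank $2$. It is not conjugate into the normal subgroup $\GL_\ell(q)$, which has $\ell$-rank $\ell\ge2$. Thus $\nu(G)\ge2$. But $\ell\ne p$ and $\ell$ divides $|Z(G)|$, so $G$ falls under neither (1) nor (2).
\end{ex}

The gap in \cite{CGMN} is in Section~8, where such a group is replaced by a subgroup of $\GL_\ell(q)$. As the example shows, enlarging the center can create new elements of order $\ell$.

The proof in \cite{CGMN} treats simple $\G$ first, separately for odd $\ell$, for $\ell=2$ and for $\ell=p$. It reaches reductive groups through an auxiliary class of associated groups. It relies on the rank bounds of Glauberman--Mazza \cite{GM} and MacWilliams \cite{McW}, on the Gorenstein--Harada classification of simple groups of sectional $2$-rank at most $4$ \cite{GH}, on the conjugacy theorem \cite[Theorem 4.10.3]{GLS}, on earlier calculations of $\TF(G)$, and on the local structure of several exceptional groups. We use none of these.

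For $\ell\ne p$ we go in the opposite direction and begin with reductive groups that have a central element of order $\ell$. One inequality, valid for all $\ell$, reduces these to linear algebra in $\SL_\ell$, $\SL_4$ and $\Sp_4$. Simply connected groups without such an element are then treated all at once, by passing to the centralizer of an element in the center of a Sylow subgroup. This also explains the exception ${}^3D_4(q)$: there the centralizer belongs to case (3)(a).

Several ingredients have earlier sources. Lemma~\ref{lem:basic} is a variant of the Jordan block argument in \cite[Lemma 2.2]{CGMN}. The torus in Section~\ref{sec:small} comes from the theory of Sylow tori \cite{BM,EM}. A homotopy theoretic sketch in \cite[Remark 3.4]{CGMN} already points to Steinberg's theorems and to twistings of order prime to $\ell$. That paper also treats $G_2$, ${}^2F_4$ and $E_8$ through particular subgroups of index prime to $\ell$. The almost commuting pairs used for $\PGL_\ell$ are classical \cite{BFM}, and their descent to finite groups is an instance of the method of \cite{ADL}. In the defining characteristic, counting torus orbits goes back to \cite{CMN,CGMN}.

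\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and lists the standard facts we need. Sections~\ref{sec:small}--\ref{sec:nocenter} treat $\ell\ne p$, and Section~\ref{sec:defining} treats $\ell=p$. The main theorems are assembled in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a Sylow $\ell$-subgroup of $G$, and $z\in Z(S)$ has order $\ell$. A \emph{component} is one of the connected components counted by $\nu(G)$. Factoring out a central $\ell'$-subgroup or a direct $\ell'$-factor does not change $\nu(G)$.

\begin{lemma}\label{lem:basic}
Let $G$ be any finite group of order divisible by $\ell$.
\begin{itemize}
\item[(a)] Every component contains a group $\langle z,x\rangle$ with $x\in S\setminus\langle z\rangle$ of order $\ell$. If $S\le H\le G$, then $\nu(G)\le\nu(H)$.
\item[(b)] Let $\langle z,x\rangle$ be elementary abelian of rank $2$, and let $N\le C_G(z)$ be an elementary abelian $\ell$-group with $C_N(x)$ noncyclic. Then $\langle z,x\rangle$ and $N$ lie in the same component.
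\item[(c)] Suppose $\nu(G)>1$, and let $N\trianglelefteq S$ be elementary abelian. Then $N$ has rank at most $\ell$, and every section of $N$ centralized by $S$ is cyclic. In particular, $Z(S)$ is cyclic.
\end{itemize}
\end{lemma}

\begin{proof}
Every component contains some $E\le S$, and $E\langle z\rangle$ contains a group $\langle z,x\rangle$. This gives (a). Part (b) follows from the chain
\[
\langle z,x\rangle\le\langle z,x\rangle C_N(x)\ge C_N(x)\le N .
\]
In (c), parts (a) and (b) provide an $x\in S$ of order $\ell$ with $C_N(x)$ cyclic. So $x$ acts on $N$ with a single Jordan block. This block has size at most $\ell$, and its subquotients are again single blocks.
\end{proof}

Now let $G=\G^F$ be of Lie type, and put $Z=Z(G)$. Group the simple factors into $F$-orbits, of lengths $m_1,\dots,m_s$. This decomposes the simply connected cover of $[\G,\G]$ as $\prod\widetilde\bK_i$ and the adjoint group as $\prod\bL_i$. Put $\tK_i=\widetilde\bK_i^F$ and $L_i=\bL_i^F$. By projection, we identify these with the fixed points of $F^{m_i}$ on one simple factor. Let $\bK_i$ and $K_i$ be the images of $\widetilde\bK_i$ and $\tK_i$ in $\G$. We use the following standard facts, for which see \cite[Chapters 1--3]{Car} and \cite[Chapters 14, 21--25]{MT}.

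\begin{itemize}
\item[(F1)] (Lang--Steinberg.) Suppose that $\G$ acts transitively on a set, with closed connected stabilizers, and that the set carries a map compatible with $F$. Then the fixed points of this map form one nonempty $G$-orbit. Moreover, the action of $F$ on the character group of an $F$-stable maximal torus can be multiplied by any element of the Weyl group $W$ by changing the torus.

\item[(F2)] We have $Z=Z(\G)^F$, $|\tK_i|=|\bK_i^F|=|L_i|$, and $|G|=|(Z(\G)^\circ)^F|\prod|L_i|$. So $G/Z$ embeds in $\prod L_i$ with index dividing $|Z|$. The group $K_i\cap Z$ is the image of $Z(\tK_i)$.

\item[(F3)] The image of $K_i$ in $L_i$ has index $|Z(\tK_i)|$, and its product with the fixed points of any $F$-stable maximal torus is $L_i$. So semisimple elements conjugate in $L_i$ are conjugate under $K_i$.

\item[(F4)] The group $\G$ is the central product of $Z(\G)$ and the $\bK_i$. Suppose $x,y\in G$, and that for each $j\ne i$ one of them has trivial image in $L_j$. Then $[x,y]$ is the image of $[a,b]\in\tK_i$, where $a,b\in\widetilde\bK_i$ are any lifts of the images of $x,y$ in $L_i$.

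\item[(F5)] (Steinberg.) In a simply connected semisimple group, centralizers of semisimple elements are connected and reductive.

\item[(F6)] A prime $\ell\ne p$ divides $|Z(\tK_i)|$ exactly for $\SL_n^\varepsilon(q)$ with $\ell\mid(n,q-\varepsilon)$, for $E_6^\varepsilon(q)$ with $\ell=3\mid q-\varepsilon$, and for the types $B_n$, $C_n$, $D_n$, ${}^2D_n$, $E_7$ with $\ell=2$.
\end{itemize}

We also need some linear algebra.

\begin{lemma}\label{lem:linear}
Let $\ell\mid q-\varepsilon$.
\begin{itemize}
\item[(a)] Every elementary abelian $\ell$-subgroup of $\GL_n^\varepsilon(q)$ is conjugate under $\SL_n^\varepsilon(q)$ to a diagonal one. For odd $q$, the noncyclic elementary abelian $2$-subgroups of $\Sp_4(q)$ are all conjugate.
\item[(b)] Let $g\in\GL_n^\varepsilon(q)$ have image of order $\ell$ in $\PGL_n^\varepsilon(q)$. Either $g$ is \emph{split}, meaning that a scalar multiple of $g$ in $\GL_n^\varepsilon(q)$ has order $\ell$, or its centralizer is $\GL_{n/\ell}^{\varepsilon^\ell}(q^\ell)$. The images of the nonsplit $g$ generate conjugate subgroups.
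\end{itemize}
\end{lemma}

\begin{proof}
In (a), the common eigenspaces are defined over $\F_q$ in the linear case. In the unitary and symplectic cases they are nondegenerate and mutually orthogonal. Choose an adapted basis.

In (b), $\gamma=g^\ell$ lies in the cyclic group $C$ of scalars, of order $q-\varepsilon$. If $\gamma\in C^\ell$, then $g$ is split. Otherwise the map $\mu\mapsto\mu^{\varepsilon q}$, which preserves the multiset of eigenvalues, permutes the $\ell$th roots of $\gamma$ cyclically. This gives the centralizer, and shows that $\gamma$ determines the class of $g$. By taking powers and scalar multiples of $g$, we can make $\gamma$ any prescribed element of $C\setminus C^\ell$.
\end{proof}

For $n=\ell=2$, the two alternatives in (b) give the two classes of involutions of $\PGL_2(q)$. One class lies in $\PSL_2(q)$, and we call the other \emph{outer}. For both, the centralizer of $g$ has cyclic image in $\PGL_2(q)$.

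\section{When $\ell\ne p$: Reduction to small rank}\label{sec:small}

\begin{prop}\label{prop:small}
Suppose that $\ell\ne p$, that $\nu(G)>1$, and that $\ell$ divides $|Z(\tK_i)|$ for every $\ell$-factor. Then either the product of these $\tK_i$ is $\SL_\ell^\varepsilon(q)$ with $\ell\mid q-\varepsilon$, or $\ell=2$ and it is one of
\[
\Sp_4(q),\qquad \SL_4^\varepsilon(q)\ \text{ with }\ q\equiv-\varepsilon\ (\mathrm{mod}\ 4),\qquad\SL_2(q_1)\times\SL_2(q_2).
\]
\end{prop}

\begin{proof}
There is an $\ell$-factor, since otherwise $S\le Z$. We construct a maximal torus normalized by a Sylow $\ell$-subgroup and bound its $\ell$-rank from below.

Consider one $\ell$-factor, defined over $\F_q$. By (F6) we can choose $Q=\pm q$ congruent to $1$ modulo $\ell$, and modulo $4$ if $\ell=2$. By (F1), the simple group has a stable maximal torus on whose characters the Frobenius map acts as $Q\sigma$, with $\sigma$ a diagram automorphism. Let $r$ be the dimension of the fixed space of $\sigma$. By (F6), either $\sigma=1$, or $\ell=2$, $\sigma$ has order $2$, and the type is $A_{2r-1}$ or $D_{r+1}$.

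Let $d_j$ be the degrees of the basic invariants of the Weyl group, and let $\varepsilon_j=\pm1$ be the eigenvalues of $\sigma$ on them. Exactly $r$ of the $\varepsilon_j$ equal $1$, and the corresponding $d_j$ have product $|W^\sigma|$. Indeed, for $\sigma\ne1$ they are $2,4,\dots,2r$, and $W^\sigma$ has type $B_r$. By the order formula \cite[Corollary 24.6]{MT}, the index of the normalizer of the torus in the finite group is, up to a sign and a power of $p$,
\[
\prod_{\varepsilon_j=1}\frac{Q^{d_j}-1}{d_j(Q-1)}\ \prod_{\varepsilon_j=-1}\frac{Q^{d_j}+1}{Q+1}.
\]
By the choice of $Q$, each fraction is an $\ell$-adic unit.

Make this choice, with data $Q_i$ and $r_i$, for every $\ell$-factor, and choose any stable maximal tori in the other factors. These tori determine an $F$-stable maximal torus $\bT$ of $\G$. The index of $N_G(\bT)$ is the product of the indices for the factors, so it is prime to $\ell$. By Lemma~\ref{lem:basic}(c), the $\ell$-rank of $\bT^F$ is at most $\ell$. Let $X$ be the character group of $\bT$. The character group of $\bT^F$ is $X/(F-1)X$, so this rank is the nullity of $F-1$ on $X/\ell X$.

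Let $F^e$ be the standard Frobenius map for $p^a$. Then $|Q_i|=p^{a_i}$ with $ea_i=am_i$. Multiply $p$ by a root of unity in $\Z_\ell$ to obtain $\pi\equiv1$ modulo $\ell$, and modulo $4$ if $\ell=2$. Then $Q_i=\pi^{a_i}$. In a finite extension of $\mathbb Q_\ell$, take an $e$th root $\rho$ of $\pi$ congruent to $1$ modulo the maximal ideal, and put $\lambda=\rho^a$. Then $\lambda^{m_i}=Q_i$ for every $\ell$-factor.

If $v$ is a $\sigma$-fixed vector in the root span of the chosen simple factor of $\bK_i$, then $\sum_{j=0}^{m_i-1}\lambda^{-j}F^jv$ lies in the kernel of $F-\lambda$. So $F-\lambda$ has nullity at least $\sum r_i$. Reduction modulo the maximal ideal cannot decrease the nullity, and therefore
\[
\sum r_i\le\ell .
\]
For odd $\ell$, (F6) gives $r_i=n-1$ with $\ell\mid n$, or $r_i=6$ with $\ell=3$. This leaves a single factor $\SL_\ell^\varepsilon(q)$. For $\ell=2$, we have $r_i=1$ only in type $A_1$, and $r_i=2$ only in type $B_2$ and in type $A_3$ with $\sigma\ne1$.
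\end{proof}

\section{When $\ell\ne p$ and $\ell$ divides $|Z(G)|$}\label{sec:center}

In this section we take $z\in Z$.

\begin{thm}\label{thm:center}
Suppose that $\ell\ne p$ divides $|Z|$. Then $\nu(G)\le2$, with equality exactly in case \textup{(3)} of Theorem~\ref{thm:A}.
\end{thm}

\begin{proof}
Suppose first that $\nu(G)>1$. Then $Z(S)$ is cyclic, so every nontrivial normal subgroup of $S$ contains $z$. If an $\ell$-factor had $\ell\nmid|Z(\tK_i)|$, then $S\cap K_i$ would be nontrivial and would not contain $z$. Hence Proposition~\ref{prop:small} applies. Each $\tK_i$ listed there has center of order $\ell$ and order divisible by $\ell^2$. So $S\cap K_i\ne1$, whence $z\in K_i$, and $K_i\cong\tK_i$ has center $\langle z\rangle$.

It therefore suffices to compute $\nu(G)$ under the following assumptions, which also hold in case (3): the Sylow $\ell$-subgroup of $Z$ is cyclic, and the $\ell$-factors $K_i\cong\tK_i$ are as in Proposition~\ref{prop:small}.

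Let $K$ be the product of the $\ell$-factors and $L$ the product of the corresponding $L_i$. Let $x\in G\setminus Z$ have order $\ell$, let $\bar x$ be its image in $L$, and put $E=\langle z,x\rangle$. The group $E$ is the $\ell$-torsion subgroup of $\langle x\rangle Z$. So by (F3), the $L$-class of $\langle\bar x\rangle$ determines the $G$-class of $E$.

Call $x$ \emph{ordinary} if $C_K(x)$ has $\ell$-rank at least $2$. Suppose that $K$ is a single factor other than $\SL_2(q)$. Then $\nu(K)=1$ by Lemma~\ref{lem:linear}(a). By Lemma~\ref{lem:basic}(b), the groups $E$ with $x$ ordinary lie in one component, and such $x$ exist in $K$.

\smallskip\noindent
{\bf The case $K=\SL_4^\varepsilon(q)$, $\ell=2$.}
Let $g\in\GL_4^\varepsilon(q)$ represent $\bar x$. If $g$ is split, then it is diagonalizable and $x$ is ordinary. Otherwise its centralizer is $\GL_2(q^2)$, whose diagonal four-group lies in $K$. So $x$ is always ordinary, and $\nu(G)=1$.

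\smallskip\noindent
{\bf The case $K=\SL_\ell^\varepsilon(q)$.}
Let $g\in\GL_\ell^\varepsilon(q)$ represent $\bar x$. If $g$ is nonsplit or $\ell=2$, then the centralizer of $g$ has cyclic image in $L$. By (F4) so has $C_G(x)$, and hence $E$ is maximal.

For odd $\ell$, the split $g$ give ordinary $x$. The nonsplit $g$ give the $x$ with $C_K(x)$ cyclic, and these give at most one class of groups $E$. So $\nu(G)=2$ under condition (3)(a), and $\nu(G)=1$ otherwise.

For $\ell=2$, it follows that $\nu(G)$ counts the classes of involutions of $L$ that lift to involutions of $G$. The outer class lifts exactly when there is an involution outside $KZ$. The preimages of the other class are the elements $bc$, with $b\in K$ of order $4$ and $c\in Z$. Such an element is an involution exactly when $c^2=z$. This gives (3)(b).

\smallskip\noindent
{\bf The case $K=\Sp_4(q)$, $\ell=2$.}
Lift $\bar x$ to $a$ in the algebraic group $\Sp_4$, whose Frobenius map we denote by $F_q$. Then $a^2=\pm1$ and $F_q(a)=\pm a$. The centralizer of $a$ is $\GL_2$ if $a^2=-1$, and $\SL_2\times\SL_2$ if $a^2=1$. So $C_K(x)$ is $\GL_2^\pm(q)$, $\SL_2(q)\times\SL_2(q)$ or $\SL_2(q^2)$. Thus $x$ is ordinary except in the last case, in which $a^2=1$ and $F_q(a)=-a$.

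Such elements $a$ form one $K$-class, by (F1) applied to the map $a\mapsto-F_q(a)$ on the noncentral involutions. By (F4), the image of $C_G(x)$ in $L$ then lies in
\[
\bigl((\SL_2\times\SL_2)/\{\pm1\}\bigr)^{F_q}=\langle\bar x\rangle\times\PSL_2(q^2).
\]
Hence $C_G(x)=\langle x\rangle\times ZC_K(x)$. If $4\nmid|Z|$, then $z$ is the only involution of $ZC_K(x)$, so $E$ is maximal and gives a second component. If $4\mid|Z|$, then $x$ commutes with an involution $bc$, where $b\in C_K(x)$ and $c\in Z$ both have square $z$. This involution is ordinary, so $E$ gives no new component. We obtain (3)(c).

\smallskip\noindent
{\bf The case $K=K_1K_2$ with $K_i=\SL_2(q_i)$, $\ell=2$.}
Here $K$ contains the central product $Q_8\circ Q_8$, which has rank $3$. By Theorem~\ref{thm:dict}, the number of classes of maximal groups $E$ is $\nu(G)-1$. Write $\bar x=(x_1,x_2)$.

Suppose that both $x_i$ are nontrivial. A lift of $x_i$ to $\SL_2$ has order $4$ and lies in a stable maximal torus. Choose $y_i\in K_i$ inverting that torus. Then $y_i^2=z=[x,y_i]$, so $y_1y_2$ is a noncentral involution commuting with $x$. It commutes with $y_1$, so it is neither $x$ nor $xz$. Thus $E$ is not maximal.

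Suppose instead that $x_2=1$, that is, $x\in C_G(K_2)$. By (F4), $x$ centralizes $C_G(K_1)$, and $C_G(x)$ has cyclic image in $L_1$. So for every involution $y\in C_G(x)$, one of $y$ and $xy$ lies in $C_G(K_1)$. Hence $E$ is maximal exactly when $z$ is the only involution of $C_G(K_1)$. In that event $4\nmid|Z|$, because $K_2Z\le C_G(K_1)$. Therefore $x\notin K_1Z$, so $x_1$ is outer and $E$ is unique up to conjugacy. The case $x_1=1$ is symmetric, and we obtain (3)(d).
\end{proof}

The groups in case (3) have a twisted center, in the following sense.

\begin{lemma}\label{lem:twist}
In case \textup{(3)} of Theorem~\ref{thm:A}, the prime $\ell$ divides $|(Z(\G)^\circ)^F|$, and there is $c\in Z(\G)$ with $c^\ell=1$ and $F(c)=cz$.
\end{lemma}

\begin{proof}
In each subcase, the preceding proof provides $x\in G$ of order $\ell$ whose image lies in one factor, say $L_1$, and outside the image of $K_1$. (In (a) this holds because $\det g=\gamma$ is not an $\ell$th power.) Write $x=ac$ with $a\in\bK_1$ and $c\in Z(\G)$. Each $Z(\bK_i)$ belonging to an $\ell$-factor has exponent $\ell$, so $a^\ell$ does not depend on the choice of $a$. The eigenvalues show that $a^\ell=1$ in (a) and (c), and that $a^2=z$ in (b) and (d). The same equations then hold for $c$.

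In (a)--(c) we have $x\notin K$, and the first assertion follows from the order formula in (F2). In (d), the group $Z(\G)/Z(\G)^\circ$ has exponent at most $2$, so $z=c^2\in Z(\G)^\circ$.

Suppose that the second assertion fails, and regard $Z_i=Z(\bK_i)$ as an $\F_\ell$-vector space. The kernel $\langle z\rangle$ of $F-1$ on $Z_i$ then meets the image trivially, so $Z_i=\langle z\rangle\times(F-1)Z_i$. Hence each element of $L_i$ has a lift $b\in\bK_i$ with $F(b)\in b\langle z\rangle$. Since $\bK_i^F=K_i$, we have $F(b)\ne b$ if the element is outside the image of $K_i$.

Choose $a$ in this way. Then $F(c)=cz^j$ with $z^j\ne1$. In (a) and (c), a power of $c$ satisfies the second assertion after all. In (b), so does the product of $c$ with an element of order $4$ in $Z$. In (d), lift an outer involution of $L_2$ to $b\in\bK_2$ with $F(b)=bz$. Then $bc$ is an involution in $C_G(K_1)\setminus Z$, while $x\in C_G(K_2)\setminus Z$. This contradicts (d).
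\end{proof}

\begin{rem}
All four subcases occur. Example~\ref{ex:counter} gives (a) and (b). For the others, let $q$ be odd and let $\bD=\G_m^2$ with $F(u,v)=(v^{-q},u^q)$, so that $\bD^F$ is cyclic of order $q^2+1$.

The central product of $\Sp_4$ and $\bD$ over $\{\pm1\}$ gives (c), with $x=a\cdot(1,-1)$, where $a^2=1$ and $F(a)=-a$.

For (d), regard $\bD$ as the center of $\GL_2\times\GL_2$, with $F$ interchanging the factors so that the fixed point group is $\GU_2(q^2)$. Form the central product with $\SL_2$ over $\{\pm1\}$. Then $C_G(\SL_2(q))$ contains $\GU_2(q^2)$. A noncentral involution in $C_G(\SU_2(q^2))$ would require $d\in\bD$ of order $4$ with $F(d)=\pm d$. This is impossible, because $F^2(d)=d^{-1}$.
\end{rem}

\section{When $\ell\ne p$ and $\ell$ does not divide $|Z(G)|$}\label{sec:nocenter}

\begin{thm}\label{thm:nocenter}
Suppose that $\ell\ne p$ does not divide $|Z|$. Then $\nu(G)>1$ exactly in case \textup{(1)} of Theorem~\ref{thm:A}, and $\nu(G)$ is the rank stated there.
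\end{thm}

We first treat the simply connected groups, and then the adjoint groups left by Proposition~\ref{prop:small}.

\begin{prop}\label{prop:sc}
Let $\G$ be simple and simply connected, with $\ell\ne p$ and $\ell\nmid|Z|$. Then $\nu(G)\le1$, unless $\ell=3$ and $G={}^3D_4(q)$, in which case $\nu(G)=2$.
\end{prop}

\begin{proof}
By (F5), $\bH=C_\G(z)$ is connected and reductive. The group $\bH^F$ contains $S$ and has $z$ in its center. So $\nu(G)\le\nu(\bH^F)\le2$ by Theorem~\ref{thm:center}.

Suppose that $\nu(G)=2$. Lemma~\ref{lem:twist} gives $c\in Z(\bH)$ with $c^\ell=1$ and $F(c)=cz$. Let $\bT$ be an $F$-stable maximal torus of $\bH$, hence of $\G$. Its $\ell$-torsion subgroup $V$ contains $c$ and $z$. We claim that no power $F^d$ with $\ell\nmid d$ acts on $V$ as an element $w$ of the Weyl group $W$ of $\G$. Such a $w$ would fix $z$, so its representatives would lie in $\bH$ and centralize $c$. But $F^d(c)=cz^d\ne c$.

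Let $\delta\le3$ be the order of the diagram symmetry induced by $F$. Then $F^\delta$ acts on $\bT$ as an element of $W$ composed with a power map. So $F^{\delta(\ell-1)}$ acts on $V$ as an element of $W$, and the claim forces $\ell=\delta$.

If $\ell=\delta=2$, then by (F6) the type is ${}^2A_{2m}$, ${}^2E_6$ or ${}^2G_2$. In the first two types, $F$ acts on $\bT$ as an element of $W$ composed with the $(-q)$th power map. In the third, $W$ induces all of $\GL(V)=\GL_2(2)$. Each contradicts the claim with $d=1$. Hence $\ell=3$ and $G={}^3D_4(q)$.

It remains to find two components in this group. We use two of its maximal tori (compare \cite{DM}). Let $Q=\pm q\equiv1\pmod3$, and let $X$ be the weight lattice. By (F1), we can let $F$ act on $X$ as $Q\sigma$ for any $\sigma$ in a certain coset of order $3$ of $W$ in the automorphism group of the root system. If $\sigma$ is the diagram automorphism in this coset, the finite torus is $\Z/(Q-1)\times\Z/(Q^3-1)$. It contains an elementary abelian group $E_1$ of rank $2$, and $27$ divides $|C_G(E_1)|$.

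The coset also contains an $\omega$ with $\omega^2+\omega+1=0$. To see this, identify the roots, up to scale, with the $24$ Hurwitz units, and multiply by a unit of order $3$. This map is not a signed permutation, as it has no eigenvalue $1$, so it or its inverse lies in the coset. The corresponding finite torus has order $(Q^2+Q+1)^2$. Its Sylow $3$-subgroup $E_2$ has order $9$ and character group $X/(\omega-1)X\cong(\Z/3)^2$.

Squared lengths in $X$ are integers, roots have squared length $2$, and $\omega-1$ triples squared lengths. So no root is trivial on $E_2$, and $C_\G(E_2)^\circ$ is the torus. The centralizer of the image of $E_2$ in $\SO_8$ is connected, being a product of general linear groups and a special orthogonal group. Hence $C_\G(E_2)$ is the torus itself. Thus $E_2$ is maximal and is not conjugate to $E_1$.
\end{proof}

\begin{prop}\label{prop:adjoint}
If $\ell\mid q-\varepsilon$, then $\nu(\PGL_\ell^\varepsilon(q))$ is $3$ for odd $\ell$ and $2$ for $\ell=2$. For $\ell=2$ and $q$ odd, $\nu(\SO_5(q))=1$, and $\nu(\PGL_4^\varepsilon(q))=1$ if $q\equiv-\varepsilon\pmod4$.
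\end{prop}

\begin{proof}
Let $E\le G=\PGL^\varepsilon_\ell(q)$ be elementary abelian of rank $2$. Suppose that the matrices representing $E$ commute. Then none of them has cyclic centralizer, so $E$ is conjugate to a diagonal subgroup by Lemma~\ref{lem:linear}. The diagonal torus has $\ell$-rank $\ell-1$. So these $E$ give one component for odd $\ell$ and none for $\ell=2$.

Otherwise fix a primitive $\ell$th root of unity $\zeta$. Then $E$ has a basis $x,y$ with lifts $a,b$ in the algebraic group $\SL_\ell$ such that $[a,b]=\zeta$. For any such pair, $b$ permutes the $\ell$ eigenlines of $a$ cyclically, and the determinants force $a^\ell=b^\ell=(-1)^{\ell-1}$. So $\PGL_\ell$ acts simply transitively on these pairs. In particular $E$ is its own centralizer, and is maximal.

The rule $F(a)=\chi(x)a$, for a lift $a$ of $x$, defines a homomorphism $\chi\colon G\to\langle\zeta\rangle$. Apply (F1) to the maps $(a,b)\mapsto(\zeta^iF(a),\zeta^jF(b))$. It shows that the pairs $(x,y)$ with any prescribed value of $(\chi(x),\chi(y))$ form one nonempty $G$-class. A change of basis in $\SL_2(\ell)$ brings this value to $(1,1)$ or $(\zeta,1)$, according as $\chi$ is trivial on $E$ or not. So there are exactly two more components.

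Now let $\ell=2$. By Theorem~\ref{thm:dict}, it suffices to show that no four-group is maximal in the two remaining groups. In $\SO_5(q)$, a four-group is diagonal in an orthogonal basis, so it lies in an elementary abelian group of rank $4$.

In $\PGL_4^\varepsilon(q)$ we have $S=(P\wr C_2)/\{\pm1\}$, where the Sylow $2$-subgroup $P$ of $\GL_2^\varepsilon(q)$ is semidihedral \cite{CF}. Take $z=(1,-1)$, and consider a four-group $\langle z,x\rangle\le S$, with $x$ represented by $g$.
\begin{itemize}
\item If $g$ interchanges the two factors, it centralizes a diagonal copy of $P$. The image of that copy contains a four-group and does not contain $x$.
\item If $g=(a,b)$ with $a^2=b^2=1$, then $a$ and $b$ lie in four-subgroups $V_1$ and $V_2$ of $P$, and $(V_1\times V_2)/\{\pm1\}$ has rank $3$.
\item If $g=(a,b)$ with $a^2=b^2=-1$, choose $a',b'\in P$ of order $4$ that anticommute with $a,b$ respectively. Then $(a',b')$ gives an involution in $C_S(x)\setminus\langle z,x\rangle$.
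\end{itemize}
So $\langle z,x\rangle$ is never maximal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocenter}]
The two propositions give $\nu(G)$ in case (1). Conversely, let $\nu(G)>1$. By (F2), $S$ is the direct product of Sylow $\ell$-subgroups of the $L_i$. Since $Z(S)$ is cyclic, there is just one $\ell$-factor, say $K_1$. The map $G\to L_1$ has kernel $R$ of order prime to $\ell$, and image of index prime to $\ell$.

If $\ell\nmid|Z(\tK_1)|$, then $S\le K_1$, so $\nu(\tK_1)>1$. Proposition~\ref{prop:sc} then gives $\ell=3$ and $\tK_1={}^3D_4(q)$. Otherwise Proposition~\ref{prop:small} applies. In both cases $|Z(\tK_1)|$ is $1$ or $\ell$. So $H=K_1S$ maps onto $L_1$, and $K_1\cap R=1$. As $H/K_1$ is an $\ell$-group, also $H\cap R=1$. By (F4), $H$ commutes with $R$. Thus $G=H\times R$ with $H\cong L_1$. Finally, Proposition~\ref{prop:adjoint} excludes $\SO_5(q)$ and $\PGL_4^\varepsilon(q)$.
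\end{proof}

\section{When $\ell=p$}\label{sec:defining}

Here $|Z|$ is prime to $p$, and we replace $G$ by $G/Z\le\prod L_i$, which has index prime to $p$. Every $L_i$ has order divisible by $p$. So if $s>1$, then $Z(S)$ is noncyclic and $\nu(G)=1$. We may therefore assume that
\[
O^{p'}(L)\le G\le L=\bL^F,\qquad\text{with $\bL$ simple and adjoint.}
\]
Let $h$ be the Coxeter number of $\bL$.

\begin{thm}\label{thm:defining}
In this situation $\nu(G)\le1$, except as shown in the following table of values of $\nu(G)$.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
type of $L$ & $h$ & $p<h$ & $p\ge h$\\ \hline\hline
$A_2(p)$ & $3$ & $2$ & $2+|L:G|$\\ \hline
${}^2A_2(p)$ & $3$ & $0$ & $|L:G|$\\ \hline
$B_2(p)$ & $4$ & $1$ & $2$\\ \hline
$G_2(p)$ & $6$ & $1$ & $2$\\ \hline
\end{tabular}
\end{center}
In the first two rows, $|L:G|=3$ if $G=\PSL_3^\varepsilon(p)$ with $3\mid p-\varepsilon$, and $|L:G|=1$ otherwise.
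\end{thm}

\begin{proof}
Let $\bB=\bU\bT$ be an $F$-stable Borel subgroup with $\bT$ stable, and take $S=U=\bU^F$. Let $\bU_j$ be generated by the root subgroups of height at least $j$, and put $U_j=U\cap\bU_j$. Then $[\bU_i,\bU_j]\le\bU_{i+j}$ and $\bU_h=1$. So for $m=\lceil h/2\rceil$, the subgroup $N=U_m$ is elementary abelian and normal in $U$.

\smallskip\noindent
{\sc Step 1: Reduction to the table.}
Suppose that $\bL$ has rank at least $3$. The number of roots of height $m$ equals the number of exponents that are at least $m$, and the exponents are symmetric about $h/2$ \cite[3.16--3.20]{Hum}. So there are at least two such roots. Outside type ${}^2F_4$, the groups $\bU_j$ are $F$-stable, and $U_m/U_{m+1}=(\bU_m/\bU_{m+1})^F$ is a noncyclic section of $N$ centralized by $U$.

In type ${}^2F_4$ we have $p=2$ and $m=6$. Write roots by their coefficients. Then $F$ interchanges the root subgroups in each of the pairs
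\[
\{2342,\,1232\},\qquad\{1342,\,1231\},\qquad\{1242,\,1221\}.
\]
All six lie in $\bU_6$, so $N$ has rank at least $3$. In both cases Lemma~\ref{lem:basic}(c) gives $\nu(G)=1$.

If the rank is at most $2$, then $L$ has type $A_1(q)$, $A_2(q)$, ${}^2A_2(q)$, $B_2(q)$, $G_2(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$. In each type, $Z(U)$ contains an elementary abelian group of order $q$. So we may assume $q=p$. For $A_1(p)$ and ${}^2B_2(2)$ the group $U$ is abelian. For ${}^2G_2(3)\cong\PSL_2(8)\rtimes C_3$ it is $C_9\rtimes C_3$, which has a unique noncyclic elementary abelian subgroup. This leaves the four types in the table.

In these types $|U/U_2|=p^2$, $|U_j/U_{j+1}|=p$ for $2\le j<h$, and we take $\langle z\rangle=U_{h-1}$. Let $\alpha,\beta$ be the simple roots, with $\alpha$ short. An element $x\in U$ is \emph{regular} if its $\alpha$- and $\beta$-coordinates are both nonzero. In that case $\bB$ is the only Borel subgroup containing $x$ \cite[Proposition 5.1.3]{Car}. We sort the groups $E=\langle z,x\rangle$ of Lemma~\ref{lem:basic}(a) according to whether $x$ is regular.

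\smallskip\noindent
{\sc Step 2: Nonregular elements.}
In type ${}^2A_2$, all nonregular elements lie in $\langle z\rangle$. In type $A_2$ they give the unipotent radicals of the two maximal parabolic subgroups containing $U$. These are maximal and not conjugate.

In type $B_2$, we have $N=U_{\alpha+\beta}U_{2\alpha+\beta}$. If the $\alpha$-coordinate of $x$ vanishes, then $x$ centralizes $N$. Otherwise the $\beta$-coordinate vanishes, and conjugation by $U_\beta$ removes the $(\alpha+\beta)$-coordinate. The reflection in $\beta$ then carries $E$ to $N$.

In type $G_2$, we have $N=U_{2\alpha+\beta}U_{3\alpha+\beta}U_{3\alpha+2\beta}$. If the $\alpha$-coordinate of $x$ vanishes, then $[N,x]\le\langle z\rangle$. If the $\beta$-coordinate vanishes, then $x$ centralizes $U_4$. Either way $C_N(x)$ is noncyclic.

So the nonregular elements give $2,0,1,1$ components in the four rows, respectively.

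\smallskip\noindent
{\sc Step 3: Regular elements.}
A regular unipotent element of $\SL_3$, $\Sp_4$ or $G_2$ has a single Jordan block on the natural module, of dimension $3$, $4$ or $7$ (dimension $6$ for $G_2$ with $p=2$; see \cite{Law}). So it has order $p$ exactly when $p\ge h$. This settles the column $p<h$.

Let $p\ge h$ and let $x$ be regular. The structure constants are prime to $p$, so commutation with $x$ maps each $U_j/U_{j+1}$ onto $U_{j+1}/U_{j+2}$. Hence $C_U(x)=E$, and the $U$-class of $x$ is $xU_2$. Since $C_G(x)\le\bB$, the group $E$ is maximal. An element conjugating one such group to another must also lie in $\bB$. Put $T=\bT^F$. The classes of these groups $E$ thus correspond to the orbits of $G\cap T$ on the lines in $U/U_2$ spanned by regular elements.

As $\bL$ is adjoint, $T$ is transitive on these lines, with stabilizer
\[
\Lambda=\{t\in T:\alpha(t)=\beta(t)\}\cong\F_p^\times .
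\]
So the number of orbits is $|T:(G\cap T)\Lambda|=|L:G\Lambda|$. In types $A_2$ and ${}^2A_2$, the group $\Lambda$ consists of the images of the matrices $\operatorname{diag}(u,1,u^{-1})$, so it lies in $G$, and the number is $|L:G|$. In $L=\SO_5(p)$ it consists of the matrices $\operatorname{diag}(u^2,u,1,u^{-1},u^{-2})$, of spinor norm $u^3$, so $G\Lambda=L$. In type $G_2$ we have $G=L$. Adding these numbers to those of Step~2 gives the last column.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Theorems~\ref{thm:nocenter}, \ref{thm:defining} and~\ref{thm:center} show that $\nu(G)>1$ exactly in cases (1), (2) and (3), and they give its value. Theorem~\ref{thm:dict} now yields the ranks in Theorem~\ref{thm:A}, as well as Theorem~\ref{thm:B}. The last paragraph of Theorem~\ref{thm:A} follows from Lemma~\ref{lem:twist}.

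If $\nu(G)=0$, then $\TF(G)=0$. If $\nu(G)=1$, choose a noncyclic elementary abelian $\ell$-subgroup $E$. By Dade's theorem \cite{Dade}, $T(E)$ is infinite cyclic and generated by $\Omega(k)$. Restriction $\TF(G)\to T(E)$ sends the class of $\Omega(k)$ to this generator, so that class generates $\TF(G)\cong\Z$.

Finally, in case (1), inflation along $G\to H$ preserves endotrivial modules, because $\ell\nmid|R|$. So restriction $\TF(G)\to\TF(H)$ is a surjection between free abelian groups of the same finite rank, and hence an isomorphism.
\end{proof}

\end{document}
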